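\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal Mixing and Gibbs Sampling\\ in Network Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the players of a congestion game give noisy best responses, their strategies follow the Gibbs distribution in the long run. Kleer (2021) proved that in extension parallel networks this distribution is reached quickly by the \emph{relaxed logit dynamics}, in which players may also swap strategies. For $n$ players, his bound is $n^3$ times a logarithmic factor that depends on the network, the costs and the temperature.

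Our main result is that the worst-case mixing time of this chain is $(2+o(1))\,n\log n$. The upper bound is uniform over all extension parallel networks, cost functions and temperatures. It is attained by every such game with at least $n$ paths, so all of these games exhibit cutoff.

We then consider larger classes of networks. In series parallel networks, every Markov chain that never changes the arc loads and all strategies in the same step can need exponential time. Nevertheless, building on a recent algorithm of Chen and Liu (2026), we sample from the Gibbs distribution in polynomial time in every acyclic network with a common destination.
\end{abstract}

\section{Introduction}
In a \emph{network congestion game}, each of $n$ players selects a path in a directed graph $G=(V,E)$. An arc $e$ has a non-decreasing cost function $c_e$, and in the strategy profile $s=(s_1,\dots,s_n)$ player $i$ pays $\sum_{e\in s_i}c_e(\ell_e(s))$, where $\ell_e(s)$ counts the selected paths through $e$. Rosenthal \cite{Rosenthal} observed that when one player changes her path, her cost changes by the same amount as the potential
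$$
\Phi(s)=\sum_{e\in E}\sum_{k=1}^{\ell_e(s)}c_e(k).
$$
Minimizers of $\Phi$ are therefore pure Nash equilibria. If the players share their origin and destination, a minimizer can be found by a minimum cost flow computation \cite{FPT}.

A standard model for players who make mistakes is the \emph{logit dynamics} of Blume \cite{Blume}. In each step a uniformly random player $i$ moves to a path $p$, chosen with probability proportional to $e^{-T\Phi(p,s_{-i})}$. As in \cite{Kleer}, we call $T\ge0$ the temperature, so that a large $T$ means little noise. The stationary distribution is the \emph{Gibbs distribution} $\pi(s)\propto e^{-T\Phi(s)}$. Reaching it can take time exponential in $T$, even with two players and two parallel arcs \cite{Auletta,Kleer}.

Kleer \cite{Kleer} asked when $\pi$ can be sampled efficiently, and when it is reached quickly by some natural dynamics. He introduced the \emph{relaxed logit dynamics}, which spends half of its steps on swapping the strategies of two random players. His main theorem says that in an extension parallel (EP) network with path set $\cP$, this chain is within total variation distance $\epsilon$ of $\pi$ after
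\begin{equation}\label{eq:kleer}
n^3\left(\log n+\log\log|\cP|+\log\frac{2T\Phi_{\max}}{\epsilon^2}\right)
\end{equation}
steps, where $\Phi_{\max}=\max_s\Phi(s)$. This bound allows each player more than $n^2$ revisions, and it diverges as the noise vanishes. Our first question is the following.
\begin{center}
\emph{What is the true mixing time of the relaxed logit dynamics?}
\end{center}
An EP network has no more paths than arcs, whereas equilibria can be computed efficiently in networks with exponentially many paths. This leads to our second question.
\begin{center}
\emph{Do fast dynamics and efficient sampling survive beyond EP networks?}
\end{center}

\subsection{Our contributions and techniques}
Our main result answers the first question in the worst case, including the leading constant. The formal statement is Theorem \ref{thm:main}.

\begin{theorem}[Informal]\label{thm:main_informal}
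In every EP congestion game, at every temperature and from every initial profile, the relaxed logit dynamics is $\epsilon$-close to the Gibbs distribution after
$$
2n\log n+O\big(n\log\log n+n\log(1/\epsilon)\big)
$$
steps, where the implied constant is absolute. Conversely, in every such game and at every temperature, some initial profile requires $2n\log\min\{n,|\cP|\}-O_\epsilon(n)$ steps.
\end{theorem}

This saves a factor of order $n^2$ over \eqref{eq:kleer} and removes the dependence on $T$, $\Phi_{\max}$ and $|\cP|$. When $|\cP|\ge n^{1-o(1)}$ the two bounds agree to first order for every fixed $\epsilon$. The chain then has \emph{cutoff} at time $2n\log n$, whatever the costs and the temperature. We may also let $T\to\infty$. This gives a simple dynamics that samples a pure Nash equilibrium almost uniformly in polynomial time. Kleer \cite[Section 4.3]{Kleer} gave a pseudo-polynomial algorithm for this task and asked for a polynomial one.

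Like \cite{Kleer}, we start from the M-convexity of $\Phi$ \cite{Fujishige}. We avoid the losses of Markov chain decomposition by writing the dynamics in terms of two independent processes, one that revises paths and one that shuffles their owners. The main work is to analyze the first process. The closest earlier result is the $O(r\log(r/\epsilon))$ bound of Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV} for base-exchange walks of rank $r$. They wait until every initial element has been replaced, bound the relative entropy at that moment by an exchange inequality, and then apply the entropy contraction of Cryan, Guo and Mousa \cite{CGM}. Both stages take order $r\log r$ steps, so this gives the right order but not the right constant.

We use the same two kinds of ingredients, but run the stages simultaneously. Relative entropy is measured against a moving target, namely $\pi$ conditioned on the players who have not yet revised. Releasing one of these players costs at most $\log n$, and contraction operates from the first step. As a result, the loads are mixed almost as soon as every player has revised once. As far as we know, the resulting sharp constant is new even for uniformly random bases of a matroid (Remark \ref{rem:matroid}).

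The two parts of the second question have different answers. Call a Markov chain on strategy profiles \emph{local} if each of its transitions preserves all arc loads or preserves the strategy of at least one player. This allows logit updates, swaps of paths or of subpaths, and coordinated moves of up to $n-1$ players.

\begin{theorem}[Informal]\label{thm:slow_informal}
For every fixed $n\ge2$ and $T>0$ there are series parallel congestion games with $m$ arcs and affine costs in which every local Markov chain for the Gibbs distribution has mixing time $e^{\Omega(m)}$.
\end{theorem}

\begin{theorem}[Informal]\label{thm:dag_informal}
In every acyclic network in which the players have a common destination, the Gibbs distribution can be sampled approximately in polynomial time, at any temperature.
\end{theorem}

Theorem \ref{thm:dag_informal} covers all symmetric congestion games on acyclic networks. Its algorithmic core is the recent approximation scheme of Chen and Liu \cite{ChenLiu} for coefficients of a product of two log-concave polynomials. Our contribution is the reduction. The difficulty is that the number of profiles inducing a given flow contains a factorial for every node, and factorials are log-convex. We absorb these into one polynomial, put slightly perturbed arc weights into the other, and undo the perturbation by rejection sampling.

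We leave open whether the term $n\log\log n$ in Theorem \ref{thm:main_informal} can be replaced by $n$.

\subsection{Further related work}
Auletta et al.\ \cite{Auletta} bound the mixing time of logit dynamics in general potential games. The use of log-concave polynomials for sampling goes back to Anari et al.\ \cite{ALOV}, and we draw on the theory of Br\"and\'en and Huh \cite{BH}. Tanaka \cite{Tanaka} proves cutoff for the logit dynamics with a fixed number of parallel resources and one particular cost function, and raises the problem of finding wider classes with cutoff.

Approximation schemes for counting common bases of two matroids were given in 2026 by OpenAI \cite{OpenAI} and by Chen and Liu \cite{ChenLiu}. The latter also settle Kleer's question on sampling in matroid congestion games \cite[Appendix C.8]{ChenLiu}. That result does not cover networks, as the paths of a network need not be the bases of a matroid. For acyclic networks, Qiao and Sun \cite{QiaoSun} give a Metropolis--Hastings sampler without a general guarantee on its mixing time.

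\section{Preliminaries}
Logarithms are natural and $[n]=\{1,\dots,n\}$. We write $\chi_p$ for the unit vector in coordinate $p$, and $|\alpha|=\sum_p\alpha_p$ for a non-negative vector $\alpha$. A non-negative sequence $(a_k)$ is \emph{log-concave} if its support is a non-empty interval and $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$.

\subsection{Congestion games}
The graph $G$ has $m$ arcs, possibly parallel, and no isolated nodes. Player $i$ chooses a path from her origin $o_i$ to a common destination $d\ne o_i$, and we assume that such a path exists. The set of profiles is $\cS$, and $\ell(s)=(\ell_e(s))_{e\in E}$ is the vector of arc loads. The game is \emph{symmetric} if all origins coincide. In that case $\cS=\cP^n$ for the common path set $\cP$. For any tuple $y\in\cP^k$, the \emph{strategy load profile} $z(y)=\sum_{i}\chi_{y_i}$ records how often each path occurs.

\emph{Series parallel} networks are built from single arcs by series and parallel compositions. A network is \emph{extension parallel} if it can be built so that one of the two parts in each series composition is a single arc. Such a network has $|\cP|\le m$. Games on these two kinds of networks are always taken to be symmetric.

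One step of the \emph{relaxed logit dynamics} \cite{Kleer} from $s\in\cP^n$ is one of the following, each with probability $1/2$.
\begin{itemize}
\item \emph{Swap step.} Draw $i,j\in[n]$ independently and uniformly, and exchange $s_i$ and $s_j$. Nothing happens if $i=j$.
\item \emph{Logit step.} Draw $i\in[n]$ uniformly, and redraw $s_i$ from its conditional distribution under $\pi$ given $s_{-i}$.
\end{itemize}

\subsection{M-convexity and strongly log-concave polynomials}
Let $\mathcal L_k=\{\alpha\in\Z_{\ge0}^{\cP}:|\alpha|=k\}$. A function $\Psi:\mathcal L_k\to\R\cup\{\infty\}$, not identically $\infty$, is \emph{M-convex} if the following holds. Whenever $\Psi(\alpha),\Psi(\beta)<\infty$ and $\alpha_p>\beta_p$, there is an $r$ with $\alpha_r<\beta_r$ and
\begin{equation}\label{eq:exchange}
\Psi(\alpha)+\Psi(\beta)\ge\Psi(\alpha-\chi_p+\chi_r)+\Psi(\beta+\chi_p-\chi_r).
\end{equation}

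\begin{proposition}[Fujishige et al.\ \cite{Fujishige}]\label{prop:fujishige}
In an EP congestion game, $\Phi(s)$ is an M-convex function of $z(s)\in\mathcal L_n$.
\end{proposition}

A homogeneous polynomial with non-negative coefficients is \emph{strongly log-concave (SLC)}, or Lorentzian, if it and each of its iterated partial derivatives is either zero or log-concave on the positive orthant. We write $h_k(A)$ for the elementary symmetric polynomial of degree $k$ in the variables $(x_u)_{u\in A}$. It is zero unless $0\le k\le|A|$. The \emph{multi-affine part} of a polynomial is the sum of its square-free terms.

\begin{proposition}[Br\"and\'en and Huh \cite{BH}]\label{prop:BH}\leavevmode
\begin{enumerate}[(a)]
\item If $\Psi$ is M-convex, then $\sum_\alpha e^{-\Psi(\alpha)}\prod_p x_p^{\alpha_p}/\alpha_p!$ is SLC.
\item Linear forms with non-negative coefficients are SLC. The SLC property is preserved by products, positive scalar multiples, partial derivatives, setting a variable to zero, and taking the multi-affine part.
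\item If $a_0,\dots,a_R$ is log-concave, then $\sum_k\binom Rk a_kx^{R-k}y^k$ is SLC. So is its polarization $\sum_k\binom Rk^{-1}a_kh_{R-k}(A)h_k(B)$, where $A$ and $B$ are disjoint sets of size $R$.
\end{enumerate}
\end{proposition}

\subsection{Markov chains}
Two distributions are \emph{$\epsilon$-close} if their total variation distance $d_{TV}$ is at most $\epsilon$. Inside $d_{TV}$, a random variable stands for its law. For a chain with transition matrix $P$ and stationary distribution $\pi$, let $\Delta_s(t)=d_{TV}(P^t(s,\cdot),\pi)$. The mixing time is $\tau(\epsilon)=\inf\{t:\max_s\Delta_s(t)\le\epsilon\}$.

The relative entropy is $\KL{\nu}{\mu}=\sum_y\nu(y)\log(\nu(y)/\mu(y))$. We use its chain rule, its convexity in $\nu$, and Pinsker's inequality $d_{TV}(\nu,\mu)\le\sqrt{\KL{\nu}{\mu}/2}$.

The \emph{random transposition walk} $(\sigma_t)$ starts from the identity permutation of $[n]$. It moves from $\sigma$ to $\sigma\circ(i\ j)$, where $i,j\in[n]$ are independent and uniform.

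\begin{proposition}[Diaconis and Shahshahani \cite{DS}]\label{prop:DS}
There is an absolute constant $C_0\ge1$ such that, for all $n\ge2$ and $t\ge0$, the law of $\sigma_t$ is $C_0ne^{-2t/n}$-close to uniform.
\end{proposition}
This is usually written as the bound $C_0e^{-2c}$ at time $\frac12n\log n+cn$. It is trivial for $c\le0$.

\subsection{Sampling algorithms}
As in \cite{Kleer}, running time counts arithmetic operations and random bits. For algorithmic statements, $T$ and the values $c_e(1),\dots,c_e(n)$ are rationals given in binary. \emph{Polynomial time} means expected time polynomial in $n$, $m$, $\log(1/\epsilon)$ and the encoding length of these numbers. The next result is needed only in Section \ref{sec:dag}.

\begin{theorem}[Chen and Liu {\cite[Section 1.1]{ChenLiu}}]\label{thm:CL}
Let $g$ and $g'$ be non-zero multi-affine polynomials in $(x_u)_{u\in U}$ with non-negative coefficients, both log-concave on the positive orthant. For each of them, suppose we are given an oracle for its coefficients, one monomial with a positive coefficient, and an upper bound $\Lambda$ on the ratio of any two positive coefficients. Then, for $0<\eta\le1$, the coefficient of $\prod_{u\in U}x_u$ in $gg'$ can be estimated within a factor $1\pm\eta$, with probability at least $3/4$, using $\mathrm{poly}(|U|,\log\Lambda,1/\eta)$ arithmetic operations and oracle calls.
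\end{theorem}
The median of $O(\log(1/\delta))$ independent estimates has failure probability at most $\delta$.

\section{General approach}\label{sec:approach}
In this section we show that the ordinary logit dynamics, although it can be slow on strategy profiles, mixes the strategy \emph{load} profile essentially as soon as every player has been selected. Only M-convexity is used, so here $\cP$ can be any finite set.

\begin{definition}
A distribution $\mu$ on $\cP^k$ is \emph{admissible} if $\mu(y)\propto e^{-\Psi(z(y))}$ for an M-convex function $\Psi$ on $\mathcal L_k$.
\end{definition}

An admissible distribution is \emph{exchangeable}, that is, invariant under permutations of the coordinates. If we condition on the values of some coordinates, the law of the others is again admissible. Indeed, \eqref{eq:exchange} is inherited by $\alpha\mapsto\Psi(\alpha+\gamma)$ for a fixed $\gamma\ge0$.

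The \emph{logit dynamics for $\mu$} redraws a uniformly random coordinate from its conditional distribution given the others.

\begin{theorem}\label{thm:loads}
Let $n\ge2$, let $\pi$ be admissible on $\cP^n$, and let $S\sim\pi$. Let $(X_t)$ be the logit dynamics for $\pi$, started at any $s$ with $\pi(s)>0$. Then for all $t\ge0$,
$$
d_{TV}\big(z(X_t),z(S)\big)\le n\Big(1-\frac1n\Big)^t+\sqrt{\frac t2\Big(1-\frac1n\Big)^{t-1}\log n}\,.
$$
\end{theorem}

\subsection{Two inequalities for admissible distributions}
For a distribution $\mu$ on $\cP^k$, let $\mu_j$ be the law of its first $j$ coordinates. The first inequality is the entropy contraction of Cryan, Guo and Mousa \cite{CGM}. They state it for sets, while our tuples may have repeated entries, so we include their argument in the form we need.

\begin{lemma}\label{lem:contract}
Let $\mu$ be admissible on $\cP^k$, $k\ge1$, and let $\nu$ be exchangeable with support contained in that of $\mu$. Then $\KL{\nu_{k-1}}{\mu_{k-1}}\le(1-1/k)\KL{\nu}{\mu}$.
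\end{lemma}
\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. By Proposition \ref{prop:BH}(a), the polynomial $g(x)=\sum_y\mu(y)\prod_ix_{y_i}$ is SLC. At the all-ones vector it has value $1$, gradient $k\mu_1$ and Hessian $k(k-1)\mu_2$, where we view $\mu_2$ as a symmetric matrix. Since the Hessian of $\log g$ is negative semidefinite, $v^\top\mu_2v\le0$ whenever $\mu_1^\top v=0$.

Let $f=\nu_1/\mu_1$ on the support of $\mu_1$, and $f=0$ elsewhere. Then $v=f-\mathbf 1$ satisfies $\mu_1^\top v=0$, and so $f^\top\mu_2f=1+v^\top\mu_2v\le1$. By Jensen's inequality,
\begin{equation}\label{eq:two}
2\KL{\nu_1}{\mu_1}-\KL{\nu_2}{\mu_2}
=\Ex_{(p,r)\sim\nu_2}\log\frac{f(p)f(r)\mu_2(p,r)}{\nu_2(p,r)}
\le\log\big(f^\top\mu_2f\big)\le0.
\end{equation}

Put $a_j=\KL{\nu_j}{\mu_j}$, with $a_0=0$. For $0\le j\le k-2$, apply \eqref{eq:two} to $\nu$ and $\mu$ conditioned on their first $j$ coordinates, and average over these coordinates under $\nu_j$. The chain rule gives $2(a_{j+1}-a_j)\le a_{j+2}-a_j$. Thus $(a_j)$ is convex, and $a_{k-1}\le\frac{k-1}{k}a_k$.
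\end{proof}

The second inequality limits the effect that fixing one coordinate can have on the joint law of all the others. It is the reason why the temperature does not appear in our bounds.

\begin{lemma}\label{lem:release}
If $\mu$ is admissible on $\cP^k$, then $\mu(y,p)\le k\,\mu_{k-1}(y)\,\mu_1(p)$ for all $y\in\cP^{k-1}$ and $p\in\cP$.
\end{lemma}
\begin{proof}
For $u\in\cP^k$, let $(p,u_{-j})$ denote $u$ with its $j$-th entry replaced by $p$. We claim that
\begin{equation}\label{eq:swap}
\mu(y,p)\,\mu(u)\le\sum_{j=1}^k\mu(y,u_j)\,\mu(p,u_{-j}).
\end{equation}
We may assume that the left side is positive. If $u_j=p$ for some $j$, then the $j$-th term equals the left side. Otherwise $\alpha=z(y,p)$ and $\beta=z(u)$ satisfy $\alpha_p>0=\beta_p$. The element $r$ given by \eqref{eq:exchange} has $\beta_r>0$, so $r=u_j$ for some $j$. Then \eqref{eq:exchange} says that the $j$-th term is at least the left side. This proves the claim.

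Now sum \eqref{eq:swap} over $u$. The left side sums to $\mu(y,p)$. In the $j$-th term the sums over $u_j$ and over $u_{-j}$ separate, and they equal $\mu_{k-1}(y)$ and $\mu_1(p)$, respectively.
\end{proof}

\subsection{Entropy with respect to a moving target}
\begin{proof}[Proof of Theorem \ref{thm:loads}]
Let $K_t$ be the number of distinct players selected in the first $t$ steps. Then $\Ex[n-K_t]=n(1-1/n)^t$.

We generate the selected players as follows. First draw a uniform ordering $\omega_1,\dots,\omega_n$ of $[n]$. When $K_t=k$, draw a fresh uniform $J\in[n]$, and select $\omega_J$ if $J\le k$ and $\omega_{k+1}$ otherwise. Given the earlier selections, every player is selected with probability $1/n$, as required. By convexity of $d_{TV}$, it suffices to prove the bound conditionally on $\omega$. After renaming the players we may assume that $\omega_i=i$. The law of $K_t$ is unaffected, and the last $n-K_t$ coordinates of $X_t$ agree with those of $s$.

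Let $(Y_t)$ evolve in the same way, except that after each step the coordinates selected so far are permuted uniformly at random. In both processes, the pair consisting of $K_t$ and the multiset of the first $K_t$ entries is a Markov chain, with the same transition probabilities. Hence $z(Y_t)$ and $z(X_t)$ have the same law, and it suffices to bound $d_{TV}(Y_t,\pi)$.

Let $\pi^k$ be the law of the first $k$ coordinates under $\pi$, given that the others equal $s_{k+1},\dots,s_n$. It is admissible, and $\pi^n=\pi$. If $\Pr[K_t=k]>0$, let $\nu^{t,k}$ be the law of the first $k$ coordinates of $Y_t$ given $K_t=k$. It is exchangeable. Its support is contained in that of $\pi^k$, because $Y_t$ never leaves the support of $\pi$. Define
$$
D_{t,k}=\KL{\nu^{t,k}}{\pi^k},\qquad H_t=\sum_k\Pr[K_t=k]\,D_{t,k},
$$
where terms of probability zero are omitted. Note that $D_{0,0}=H_0=0$.

Consider one step from $K_t=k$, and write $\nu=\nu^{t,k}$. We use two facts. First, if $y\sim\lambda$ has $j$ coordinates and we append one more coordinate drawn from $\mu(\cdot\mid y)$, then the result has relative entropy $\KL{\lambda}{\mu_j}$ with respect to $\mu$. Second, permuting the coordinates at random does not increase the relative entropy with respect to an exchangeable distribution. Since $J$ is independent of the past, there are two cases.
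\begin{itemize}
\item With probability $k/n$ we have $J\le k$ and $K_{t+1}=k$. By exchangeability we may assume that coordinate $k$ is redrawn. By Lemma \ref{lem:contract}, the relative entropy of the new law with respect to $\pi^k$ is at most
$$
\KL{\nu_{k-1}}{(\pi^k)_{k-1}}\le(1-1/k)\,D_{t,k}.
$$
\item With probability $(n-k)/n$ we have $K_{t+1}=k+1$, and coordinate $k+1$ is redrawn according to $\mu=\pi^{k+1}$. By Lemma \ref{lem:release},
$$
\pi^k(y)=\frac{\mu(y,s_{k+1})}{\mu_1(s_{k+1})}\le(k+1)\,\mu_k(y)\qquad\text{for all }y\in\cP^k.
$$
So the relative entropy of the new law with respect to $\pi^{k+1}$ is at most
$$
\KL{\nu}{\mu_k}=D_{t,k}+\sum_y\nu(y)\log\frac{\pi^k(y)}{\mu_k(y)}\le D_{t,k}+\log n.
$$
\end{itemize}
Every $\nu^{t+1,k'}$ is a mixture of the laws arising in these cases. For $k\ge1$, the total coefficient of $D_{t,k}$ is $\frac{k-1}n+\frac{n-k}n=1-\frac1n$, independently of $k$. The case $k=0$ occurs only at $t=0$, where $D_{0,0}=0$. By convexity of relative entropy,
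$$
H_{t+1}\le\Big(1-\frac1n\Big)H_t+\frac{\Ex[n-K_t]}n\log n=\Big(1-\frac1n\Big)H_t+\Big(1-\frac1n\Big)^t\log n.
$$
Induction gives $H_t\le t(1-1/n)^{t-1}\log n$. Finally, by Pinsker's inequality,
$$
d_{TV}(Y_t,\pi)\le\Pr[K_t<n]+\Pr[K_t=n]\sqrt{D_{t,n}/2}\le n\Big(1-\frac1n\Big)^t+\sqrt{H_t/2},
$$
which is the claimed bound.
\end{proof}

\begin{remark}\label{rem:matroid}
Take a matroid of rank $r$ on $\cP$, and let $\Psi$ be $0$ on the incidence vectors of its bases and $\infty$ elsewhere. This function is M-convex, and $z(X_t)$ is the base-exchange walk. For fixed $\epsilon$, Theorem \ref{thm:loads} bounds the mixing time of this walk by $r\log r+O(r\log\log r)$. The same holds for any M-convex weighting of the bases. The bound $O(r\log r)$ of \cite{ALOVV} has no sharp constant, but it applies to the larger class of all SLC distributions.
\end{remark}

\section{Extension parallel congestion games}
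By Proposition \ref{prop:fujishige}, the Gibbs distribution of an EP congestion game is admissible for every $T\ge0$. It remains to account for the identities of the players.

\subsection{Relaxed logit dynamics}
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every EP congestion game with $n\ge2$ players and path set $\cP$, every $T\ge0$ and every $0<\epsilon<1$, the relaxed logit dynamics satisfies
$$
(2n-1)\log\frac{(1-\epsilon)\min\{n,|\cP|\}}6\ \le\ \tau(\epsilon)\ \le\ 2n\left(\log\frac n{\epsilon^2}+2\log\log\frac{3n}\epsilon+C\right).
$$
In particular, along any sequence of games and temperatures with $n\to\infty$ and $|\cP|\ge n^{1-o(1)}$, we have $\tau(\epsilon)=(2+o(1))\,n\log n$ for every fixed $\epsilon$.
\end{theorem}
\begin{proof}
Write the initial paths $s_1,\dots,s_n$ on $n$ numbered cards, and give card $i$ to player $i$. In a swap step two players exchange their cards. In a logit step the path on a uniformly random card is redrawn. This is the relaxed logit dynamics, because the holder of a uniform card is a uniform player. Moreover, the law of the new path depends on the paths on the other cards, but not on who holds them. The profile at time $t$ is therefore distributed as
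\begin{equation}\label{eq:cards}
X_B\circ\sigma_{t-B},
\end{equation}
where $(X_j)$ is the logit dynamics started at $s$, $(\sigma_j)$ is the random transposition walk, $B\sim\mathrm{Bin}(t,1/2)$, and these three are independent. Here a profile is viewed as a map $[n]\to\cP$. Put $\theta=1-\frac1{2n}$.

\medskip\noindent\emph{Upper bound.}
Condition on $B=b$. By Proposition \ref{prop:DS}, replacing $\sigma_{t-b}$ by an independent uniform permutation $\sigma$ changes the law of \eqref{eq:cards} by at most $C_0ne^{-2(t-b)/n}$. This is at most $C_0n(1-1/n)^{t-b}$, since $n\ge2$. Both $X_b\circ\sigma$ and $S\sim\pi$ are uniformly distributed given their strategy load profile. Hence $d_{TV}(X_b\circ\sigma,\pi)=d_{TV}(z(X_b),z(S))$, which is bounded in Theorem \ref{thm:loads}.

We now average over $B$, using Jensen's inequality for the square root and the identities
$$
\Ex\big[(1-1/n)^B\big]=\Ex\big[(1-1/n)^{t-B}\big]=\theta^t,\qquad
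\Ex\big[B(1-1/n)^{B-1}\big]=\tfrac t2\,\theta^{t-1}.
$$
With $u=t/(2n)$ we have $\theta^t\le e^{-u}$ and $\theta^{t-1}\le2e^{-u}$, and so
\begin{equation}\label{eq:tv}
\Delta_s(t)\le(C_0+1)\,ne^{-u}+\sqrt{n\,ue^{-u}\log n}\,.
\end{equation}

Let $a=\log\big(4(C_0+1)\epsilon^{-2}n\log n\big)$, which exceeds $1$. Suppose that $u\ge a+\log(2a)$. Since $ue^{-u}$ decreases for $u\ge1$ and $\log(2a)\le a$, we get $e^{-u}\le ue^{-u}\le e^{-a}$. Each of the two terms in \eqref{eq:tv} is then at most $\epsilon/2$. The upper bound follows, because
$$
a+\log(2a)\le\log(n/\epsilon^2)+2\log\log(3n/\epsilon)+O(1).
$$

\medskip\noindent\emph{Lower bound.}
Choose a path $p$ with $\Ex_\pi[z_p]\le n/|\cP|$, and start from $s=(p,\dots,p)$. Let $M$ be the number of cards not redrawn in the first $t$ steps. At time $t$ at least $M$ players use $p$, and $\lambda:=\Ex[M]=n\theta^t$. Two given cards both escape redrawing with probability $(1-1/n)^t\le\theta^{2t}$, so $\mathrm{Var}(M)\le\lambda$. The inequalities of Chebyshev and Markov give
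$$
\Delta_s(t)\ge\Pr[M\ge\lambda/2]-\pi(z_p\ge\lambda/2)\ge1-\frac4\lambda-\frac{2n}{|\cP|\lambda}\ge1-\frac{6\,\theta^{-t}}{\min\{n,|\cP|\}}.
$$
Thus $\Delta_s(t)\le\epsilon$ implies $\theta^{-t}\ge(1-\epsilon)\min\{n,|\cP|\}/6$. The lower bound follows from $\theta^{-1}\le e^{1/(2n-1)}$.
\end{proof}

\subsection{Uniform sampling of pure Nash equilibria}
In the \emph{relaxed best response dynamics}, the logit step is replaced by a move of a uniformly random player to a uniformly random best response.

\begin{corollary}\label{cor:nash}
In an EP congestion game, run the relaxed best response dynamics from any profile for the number of steps in the upper bound of Theorem \ref{thm:main}. The result is $\epsilon$-close to the uniform distribution on the pure Nash equilibria. In particular, this distribution can be sampled approximately in polynomial time.
\end{corollary}
\begin{proof}
As $T\to\infty$, the transition matrix of the relaxed logit dynamics converges to that of the relaxed best response dynamics. At the same time $\pi$ converges to the uniform distribution on the minimizers of $\Phi$. In EP games these are exactly the pure Nash equilibria \cite{Holzman,Fotakis}. The right side of \eqref{eq:tv} does not depend on $T$, so \eqref{eq:tv} holds in the limit. Each step only requires comparing the costs of $|\cP|\le m$ paths and making uniform random choices.
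\end{proof}

\section{Acyclic network congestion games}
We now drop the assumption that the network is extension parallel. We first rule out local dynamics, and then give a sampler of a different kind.

\subsection{Slow mixing of local dynamics}
In the following construction, the path of any single player reveals with high probability whether a certain arc is in use. A transition that changes this status while preserving some player's path must therefore start or end in a very unlikely profile.

\begin{theorem}\label{thm:slow}
Fix $n\ge2$ and $T>0$. There are a constant $c>0$ and $n$-player series parallel congestion games with an arbitrarily large number $m$ of arcs, each with cost function $0$, $1$ or $x\mapsto x$, in which every local Markov chain with stationary distribution $\pi$ has $\tau(1/4)\ge e^{cm}$.
\end{theorem}
\begin{proof}
A \emph{block} consists of two parallel arcs: a \emph{free} arc of cost $0$ and an arc with cost function $x\mapsto x$. The total Gibbs weight of the ways in which $k$ players can cross a block is
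$$
Z_k=\sum_{j=0}^k\binom kje^{-Tj(j+1)/2}.
$$
Put $r_k=Z_k/Z_{k-1}$. Under these weights, a given one of the $k$ players takes the free arc with probability $1/r_k$.

We claim that $r_1>r_2>\dots>r_n>1$. Let $J_k$ take the value $j$ with probability proportional to the $j$-th term of $Z_k$, and let $\varphi(j)=e^{-T(j+1)}$. Pascal's rule gives $r_{k+1}=1+\Ex[\varphi(J_k)]$. For $k\ge1$ we have $\binom{k-1}j=\frac{k-j}k\binom kj$, and therefore
$$
\Ex[\varphi(J_{k-1})]=\frac{\Ex[(k-J_k)\varphi(J_k)]}{\Ex[k-J_k]}>\Ex[\varphi(J_k)].
$$
The inequality holds because two strictly decreasing functions of a non-constant random variable have positive covariance. This proves the claim.

For a large integer $L$, let $\gamma=\lceil L\log(r_n)/T\rceil$. The \emph{long route} is the series composition of $\gamma$ arcs of cost $1$ and $L$ blocks. Our network is the long route in parallel with a single \emph{bypass} arc of cost $0$. It has $m=2L+\gamma+1=O(L)$ arcs.

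The profiles with $k$ players on the long route have total weight $W_k=\binom nke^{-T\gamma k}Z_k^L$. We have
$$
\frac{W_k}{W_{k-1}}=\frac{n-k+1}k\,e^{-T\gamma}r_k^L\qquad\text{and}\qquad e^{-T}\le e^{-T\gamma}r_n^L\le1.
$$
Hence $W_n\le W_{n-1}/n$, and $W_k\ge e^{-T}W_{k-1}/n$ for all $k\in[n]$. So the set $A$ of profiles that do not use the bypass satisfies $a\le\pi(A)\le1/3$, where $a=(e^{-T}/n)^n/(n+1)$ does not depend on $L$.

Let $\delta=\frac12(1/r_n-1/r_{n-1})>0$. Let $\cC$ be the set of paths along the long route with at least $(1/r_n-\delta)L$ free arcs. Condition on the set of players on the long route, and let $k$ be its size. The blocks are then independent, so the number of free arcs taken by any one of these players is $\mathrm{Bin}(L,1/r_k)$. If $k<n$, then $1/r_k\le1/r_n-2\delta$. By Hoeffding's inequality, for every player $i$,
\begin{equation}\label{eq:hoeffding}
\pi(s\in A,\ s_i\notin\cC)\le e^{-2\delta^2L}\qquad\text{and}\qquad\pi(s\notin A,\ s_i\in\cC)\le e^{-2\delta^2L}.
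\end{equation}

Let $(S_t)$ be a local chain with $S_0\sim\pi$. If $S_0\in A$ and $S_1\notin A$, then the load of the bypass has changed, so some player $i$ has kept her path. If this path is not in $\cC$, then $S_0$ lies in the first event of \eqref{eq:hoeffding}. Otherwise $S_1$ lies in the second. By stationarity,
$$
Q:=\Pr[S_0\in A,\ S_1\notin A]\le2ne^{-2\delta^2L}.
$$
A union bound over the first $t$ steps gives $\Pr[S_t\notin A\mid S_0\in A]\le tQ/a$, and hence $\max_s\Delta_s(t)\ge2/3-tQ/a$. It follows that $\tau(1/4)\ge\frac{5a}{24n}e^{2\delta^2L}$, which is at least $e^{cm}$ for a suitable $c>0$ and all large $L$.
\end{proof}

\subsection{Sampling from the Gibbs distribution}\label{sec:dag}
Let $G$ be acyclic, and let $b_v$ be the number of players with origin $v$. We write $\delta^+(v)$ and $\delta^-(v)$ for the arcs leaving and entering $v$, and we may assume that $\delta^+(d)=\emptyset$. With $f(A)=\sum_{e\in A}f_e$, define the set of flows
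$$
\cF=\big\{f\in\Z_{\ge0}^E:\ f(\delta^+(v))=b_v+f(\delta^-(v))\text{ for all }v\ne d\big\}.
$$
Every profile $s$ has $\ell(s)\in\cF$. For $f\in\cF$, let $\cS(f)=\{s:\ell(s)=f\}$. An element of $\cS(f)$ is specified by visiting the nodes in topological order and dividing the players present at each node among its outgoing arcs, with $f_e$ players on arc $e$. This shows that $f_e\le n$, that a uniform element of $\cS(f)$ can be generated in polynomial time, and that
\begin{equation}\label{eq:count}
|\cS(f)|=\frac{\prod_{v\ne d}f(\delta^+(v))!}{\prod_{e}f_e!}.
\end{equation}
This formula goes back to Akamatsu \cite{Akamatsu}; see also \cite{QiaoSun}. Following the two-step scheme of \cite{Kleer}, we first sample $f$ and then a profile in $\cS(f)$.

\begin{theorem}\label{thm:dag}
There is a randomized polynomial time algorithm that, given an acyclic network congestion game with a common destination, a temperature $T\ge0$ and $0<\epsilon<1$, outputs a profile whose distribution is $\epsilon$-close to the Gibbs distribution.
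\end{theorem}
\begin{proof}
The Gibbs weights can be doubly exponentially small in the input size. We first replace them by short rationals. The proof of the following lemma is in Appendix \ref{app:round}.

\begin{lemma}\label{lem:round}
In polynomial time one can compute log-concave sequences $w_e(0),\dots,w_e(n)$ of rationals of polynomial length, for $e\in E$, such that $\tilde\pi(s)\propto\prod_ew_e(\ell_e(s))$ is a well-defined distribution that is $\epsilon/2$-close to $\pi$.
\end{lemma}

It now suffices to sample $f\in\cF$ with probability proportional to $W(f)=|\cS(f)|\prod_ew_e(f_e)$, up to an error of $\epsilon/2$. Put $R=mn^2$ and
$$
\rho(f)=\prod_{e\in E}\prod_{j=0}^{f_e-1}\Big(1-\frac jR\Big).
$$
Then $1\ge\rho(f)\ge1-m\binom n2/R\ge1/2$ for all $f\in\cF$.

\begin{lemma}\label{lem:coefficient}
For any log-concave rational sequences $(w_e)_{e\in E}$, the sum $\sum_{f\in\cF}\rho(f)W(f)$ can be estimated within a factor $1\pm\eta$, with probability at least $1-\delta$, in time polynomial in the input length, $1/\eta$ and $\log(1/\delta)$.
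\end{lemma}
\begin{proof}
For each arc $e$ take two sets $I_e$ and $O_e$ of size $R$, all pairwise disjoint, and let $U$ be their union. For a node $v$, let $I(v)=\bigcup_{e\in\delta^-(v)}I_e$ and $O(v)=\bigcup_{e\in\delta^+(v)}O_e$. Define
\begin{align*}
g_e&=\sum_{k=0}^n\frac{w_e(k)}{R^k\binom Rk}\,h_{R-k}(I_e)\,h_k(O_e)&&\text{for }e\in E,\\
g_v&=\sum_{j\ge0}(b_v+j)!\;h_j(I(v))\,h_{|O(v)|-b_v-j}(O(v))&&\text{for }v\ne d,
\end{align*}
and $g_d=h_n(I(d))$. Let $g_E=\prod_{e\in E}g_e$ and $g_V=\prod_{v\in V}g_v$. Within each product the factors use disjoint sets of variables, so both products are multi-affine.

We check that all factors are SLC. For $g_e$, apply Proposition \ref{prop:BH}(c) to $a_k=w_e(k)R^{-k}$, extended by zeros. For $v\ne d$, take a new variable $y$ and consider the product of linear forms
$$
\prod_{u\in O(v)}\big(x_u+y+h_1(I(v))\big)=\sum_{k\ge0}\big(y+h_1(I(v))\big)^k\,h_{|O(v)|-k}(O(v)).
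$$
Differentiating $b_v$ times with respect to $y$ and setting $y=0$ gives
$$
\sum_{j\ge0}\frac{(b_v+j)!}{j!}\,h_1(I(v))^j\,h_{|O(v)|-b_v-j}(O(v)).
$$
The multi-affine part of $h_1^j$ is $j!\,h_j$, so the multi-affine part of this polynomial is $g_v$. Similarly, $g_d$ is the multi-affine part of $h_1(I(d))^n/n!$. By Proposition \ref{prop:BH}(b), all factors, and hence $g_E$ and $g_V$, are SLC.

Next we compute the coefficient of $\prod_{u\in U}x_u$ in $g_Eg_V$. A monomial of $g_E$ is given by a number $f_e\in\{0,\dots,n\}$ for each arc, together with $R-f_e$ elements of $I_e$ and $f_e$ elements of $O_e$. For a fixed $f$ there are $\prod_e\binom R{f_e}^2$ such monomials. The complementary monomial contains $f(\delta^-(v))$ variables from $I(v)$ and $|O(v)|-f(\delta^+(v))$ variables from $O(v)$. Its coefficient in $g_V$ is zero unless $f\in\cF$. If $f\in\cF$, then $f(\delta^-(d))=n$ and the coefficient is $\prod_{v\ne d}f(\delta^+(v))!$. By \eqref{eq:count}, the coefficient we seek is
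$$
\sum_{f\in\cF}\ \prod_{v\ne d}f(\delta^+(v))!\ \prod_{e\in E}\binom R{f_e}\frac{w_e(f_e)}{R^{f_e}}=\sum_{f\in\cF}\rho(f)W(f).
$$

The coefficients of $g_E$ and $g_V$ are explicit products of polynomial length. This provides the oracles and a bound $\Lambda$ with $\log\Lambda$ polynomial. To find a monomial with a positive coefficient, take any $k$ with $w_e(k)>0$ in $g_e$, take $j=0$ in $g_v$, and take any $n$ variables in $g_d$. This is possible because $R\ge n$, every origin has an outgoing arc, and $d$ has an incoming arc. Theorem \ref{thm:CL} now applies.
\end{proof}

We turn these estimates into a sampler by the rejection method of Jerrum, Valiant and Vazirani \cite{JVV}, which will also remove the factor $\rho$. Order the arcs. For a prefix $\beta\in\{0,\dots,n\}^j$, let $N(\beta)$ be the sum of $\rho(f)W(f)$ over the flows $f\in\cF$ that begin with $\beta$. If $w_e(\beta_e)=0$ for some $e\le j$, then $N(\beta)=0$. Otherwise, restricting each of these $w_e$ to the single point $\beta_e$ keeps it log-concave. So Lemma \ref{lem:coefficient} provides an estimate $\hat N(\beta)$ in all cases. We use $\eta=1/(4m+4)$, for which $\big(\frac{1+\eta}{1-\eta}\big)^{m+1}\le2$.

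One \emph{round} consists of the following steps, with fresh estimates.
\begin{enumerate}
\item Compute $\hat N(\emptyset)$.
\item Starting from the empty prefix, extend the current prefix $\beta$ by $k\in\{0,\dots,n\}$ with probability proportional to $\hat N(\beta,k)$, until a full vector $f$ is obtained. Let $q(f)$ be the product of the $m$ probabilities used.
\item Accept $f$ with probability $W(f)/\big(4\,q(f)\hat N(\emptyset)\big)$.
\end{enumerate}

Suppose first that every estimate is drawn conditionally on being accurate. For the analysis, fix the estimates of all prefixes at the start of the round. Then step 2 produces exactly the flows $f\in\cF$ with $W(f)>0$. Since $N(\beta)=\sum_kN(\beta,k)$, a telescoping product gives
$$
\tfrac12\,\rho(f)W(f)\le q(f)\hat N(\emptyset)\le2\,\rho(f)W(f).
$$
The acceptance probability therefore lies in $[1/8,1]$. The round produces and accepts $f$ with probability $W(f)/(4\hat N(\emptyset))$, which is proportional to $W(f)$. So an accepted flow has exactly the desired law.

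We run at most $\lceil8\log(4/\epsilon)\rceil$ rounds, and output a uniform element of $\cS(f)$ for the first accepted $f$. If no round accepts, or if an inaccurate estimate makes a step undefined, we output an arbitrary profile. With accurate estimates, all rounds reject with probability at most $\epsilon/4$. There are $O(nm\log(4/\epsilon))$ estimates in total, and we choose $\delta$ so that their failure probabilities sum to at most $\epsilon/4$. The actual run can then be coupled with the accurate one except with probability $\epsilon/4$. Together with Lemma \ref{lem:round}, the total error is at most $\epsilon$. Since $\eta$ does not depend on $\epsilon$, the running time is polynomial in $\log(1/\epsilon)$.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:dag} can be dropped unless $\mathrm{NP}=\mathrm{RP}$. If cycles are allowed, take a simple digraph, one player and $T=0$, and replace each arc by $|V|^2$ pairs of parallel arcs in series. A uniformly random simple path then yields a longest $o,d$-path with high probability, as in \cite{JVV}. With two origin-destination pairs, deciding whether the players have arc-disjoint paths is NP-complete in acyclic graphs \cite{EIS}. If such paths exist, a Gibbs sample with $c_e(x)=x-1$ and $T=nm$ finds them with high probability.
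\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:round}}\label{app:round}
Let $\phi_e(k)=\sum_{j=1}^kc_e(j)$. As in \cite{FPT}, replace each arc $e$ by $n$ parallel copies of capacity one with costs $c_e(1),\dots,c_e(n)$. Compute an integral minimum cost flow for the supplies $(b_v)$, together with optimal node potentials $(\lambda_v)$ of polynomial length. Let $f^*\in\cF$ be the resulting flow in $G$.

By complementary slackness, a copy of $e=(u,v)$ is used if its cost is less than $\lambda_v-\lambda_u$, and unused if its cost is greater. Since $c_e$ is non-decreasing, the function
$$
\psi_e(k)=T\big(\phi_e(k)-\phi_e(f_e^*)-(k-f_e^*)(\lambda_v-\lambda_u)\big)
$$
is convex and non-negative on $\{0,\dots,n\}$, and it vanishes at $f_e^*$. For every profile $s$ the difference $\ell(s)-f^*$ is a circulation, so the terms involving $\lambda$ cancel in $\sum_e\psi_e(\ell_e(s))$. Hence
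$$
\pi(s)\propto F(s):=\prod_{e\in E}\exp\big(-\psi_e(\ell_e(s))\big),
$$
and $F(s)=1$ for $s\in\cS(f^*)$.

Fix an arc $e$ and a sign $\pm$. For $j\ge1$ with $0\le f_e^*\pm j\le n$, consider the ratios
$$
r_j=\exp\big(\psi_e(f_e^*\pm(j-1))-\psi_e(f_e^*\pm j)\big).
$$
They satisfy $1\ge r_1\ge r_2\ge\dots>0$. Let $\xi=\epsilon\,2^{-nm}/(2nm)$, and compute non-negative rationals $\tilde r_j\in[r_j-\xi,r_j]$ with $O(\log(1/\xi))$ bits. This takes polynomial time, because we may take $\tilde r_j=0$ whenever $r_j\le\xi$. Replacing $\tilde r_j$ by $\min_{i\le j}\tilde r_i$ makes the sequence non-increasing and keeps $\tilde r_j$ in $[r_j-\xi,r_j]$.

Define $w_e(f_e^*)=1$ and $w_e(f_e^*\pm j)=\tilde r_1\cdots\tilde r_j$. On both sides of $f_e^*$ the factors $\tilde r_j$ are at most $1$ and non-increasing, so $w_e$ is log-concave.

Let $\tilde F(s)=\prod_ew_e(\ell_e(s))$. It equals $1$ on $\cS(f^*)$, so $\tilde\pi$ is well defined. The number $F(s)$ is a product of at most $nm$ ratios in $[0,1]$, and $\tilde F(s)$ is obtained by lowering each of them by at most $\xi$. Thus $0\le F(s)-\tilde F(s)\le nm\xi$. In particular, $\pi$ is a mixture in which $\tilde\pi$ has weight $\sum_s\tilde F(s)/\sum_sF(s)$. Since $|\cS|\le2^{nm}$ and $\sum_sF(s)\ge1$, we conclude that
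$$
d_{TV}(\pi,\tilde\pi)\le\frac{\sum_s\big(F(s)-\tilde F(s)\big)}{\sum_sF(s)}\le2^{nm}\,nm\,\xi=\frac\epsilon2.
$$
This proves the lemma. \qed

\end{document}
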